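\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Partial regularity for power costs]{Partial regularity of optimal transport maps for singular/degenerate power costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the partial regularity theorem of De Philippis and Figalli fails for the cost $|x-y|^p$, for every $p>2$ and in every dimension $n\geq2$. The singular set can have almost full measure, even for smooth densities arbitrarily close to a constant. For $1<p<2$ we prove partial H\"older regularity, fixed points included, in the plane. In higher dimensions we prove it under a regularity hypothesis on $p'$-harmonic functions.
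\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

This paper deals with the regularity of the solution $T$ of the optimal transport problem
\begin{equation}\label{me}
\min\Big\{\int_\Omega c(T(x)-x)f(x)\,dx \;:\; T_\#(f\,dx)=g\,dx\Big\},\qquad c(z)=\frac{|z|^p}{p},
\end{equation}
where $1<p<\infty$ and $f,g$ are densities on sets $\Omega,\Omega^*\subset\R^n$ as in (A1) and (A2) below. Let $q=p/(p-1)$. By \cite{GM}, the minimizer is unique and has the form $T(x)=x+|Du|^{q-2}Du$. The potential $u$ formally solves
\begin{equation}\label{MA}
\det\big(I+D(|Du|^{q-2}Du)\big)=\frac{f}{g\circ T}.
\end{equation}
At the critical points of $u$, which are the fixed points of $T$, this equation is degenerate if $p<2$ and singular if $p>2$.

For $p=2$, optimal maps onto convex targets are regular \cite{Caf}. For other costs, regularity everywhere requires the Ma--Trudinger--Wang condition \cite{Loe,MTW}, which the costs in \eqref{me} violate when $p\neq2$. Partial regularity is much more robust. Following the quadratic case \cite{FK}, De Philippis and Figalli \cite{DF} treated every nondegenerate twisted $C^2$ cost. They proved that the optimal map between continuous positive densities is a H\"older homeomorphism outside closed sets of measure zero. Variational proofs are given in \cite{GO,OPR}.

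The power costs are not covered by these results, because $D^2c$ vanishes or blows up at the origin. For them, $L^\infty$-estimates are proved in \cite{BJR,GuM}, and the case of $p$ close to $2$ with separated supports is studied in \cite{CGN}. Koch \cite{Koc} showed that small displacements are approximated, in an integral sense, through the $q$-Laplace equation. The result closest to ours is due to Goldman and Koch \cite{GK}, who proved partial regularity in the set $\{T(x)\neq x\}$. To our knowledge it has remained open whether the restriction to this set can be removed.

Our aim is to answer this question. The answer depends on the sign of $p-2$.

\begin{theorem}[Partial regularity for $p<2$]\label{thm:pos}
Let $1<p<2$ and assume (A1) and (A2), which are stated in Section~\ref{prelim}. If $n\geq3$, assume also (A3). Then for every $\beta\in(0,1)$ there are relatively closed sets $\Sigma\subset\Omega$ and $\Sigma^*\subset\Omega^*$ of measure zero such that
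\[
T:\Omega\setminus\Sigma\to\Omega^*\setminus\Sigma^*
\]
is a homeomorphism, and both $T$ and $T^{-1}$ are of class $C^{0,\beta}_{\rm loc}$.
\end{theorem}

Let $\Sing(T)$ be the set of points of $\Omega$ that have no neighborhood in which $T$ agrees a.e.\ with a continuous map.

\begin{theorem}[Failure of partial regularity for $p>2$]\label{thm:neg}
Let $p>2$, $n\geq2$, $\Omega=\Omega^*=(0,1)^n$ and $f\equiv1$. Let $K\subset(0,1)^2$ be compact and nowhere dense. Then for every $N\in\mathbb N$ and $\eps\in(0,1)$ there is a probability density $g\in C^\infty(\overline\Omega)$ with $\|g-1\|_{C^N}\leq\eps$ such that the solution of \eqref{me} satisfies
\[
\Sing(T)\supset K\times(0,1)^{n-2}.
\]
In particular, $|\Sing(T)|$ can be arbitrarily close to $|\Omega|$.
\end{theorem}

Thus in the plane partial regularity holds if and only if $p\leq2$. The one case that we do not settle unconditionally is $1<p<2$ with $n\geq3$. There we need (A3), the strict exponent gap that underlies the $C^{p'}$-regularity conjecture.

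The method comes from the theory of singular/degenerate fully nonlinear equations, in the form given by Baasandorj, Byun, Lee and Lee \cite{BBLL}, who build on Imbert and Silvestre \cite{IS}. One subtracts a linear function of slope $\xi$ and proves Lipschitz estimates by the Ishii--Lions method \cite{IL} in two regimes: $\xi=0$, and $|\xi|$ large compared with the Lipschitz constant. A compactness argument and an iteration follow. Here this scheme shows that a small displacement $T-\id$ is \emph{uniformly} close, after normalization, to the flux $|Dh|^{q-2}Dh$ of a $q$-harmonic function $h$. For $p<2$ and $n=2$, the flux vanishes faster than linearly at critical points of $h$, so that smallness passes to finer scales.

Two difficulties have to be overcome. First, $u$ is only known to be a viscosity subsolution of \eqref{MA}. We therefore double the variables with $u$ in one slot and the dual potential, a supersolution, in the other. Close to the diagonal we use Kantorovich duality in place of the equation. Second, for $p>2$ a failure of the linearization does not by itself produce a discontinuity. For this we use an exact identity in the plane. If $T$ is continuous and preserves area, then $T(x)-x$, as a function of the midpoint $(x+T(x))/2$, is the flux of a $q$-harmonic function, and it is Lipschitz. For $p>2$ the flux at a simple saddle is not Lipschitz, and so such a saddle forces $T$ to be discontinuous.

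Section~\ref{prelim} contains the assumptions and the results that we quote. In Section~\ref{visc} we derive viscosity inequalities for the potentials, and in Section~\ref{lip} we prove the Lipschitz estimates. Theorem~\ref{thm:pos} is proved in Section~\ref{partial}, and Theorem~\ref{thm:neg} in Section~\ref{counter}.

\section{Preliminaries}\label{prelim}

We write $B_r(x_0)$ for open balls in $\R^n$, $n\geq 2$, and $B_r=B_r(0)$. The letter $C$ denotes constants that may change between lines. Unless stated otherwise they depend only on $n$ and $p$. We put
\[
A(\xi)=|\xi|^{q-2}\xi,\qquad \Delta_q\psi=\dv A(D\psi),\qquad a(\xi)=I+(q-2)\frac{\xi\otimes\xi}{|\xi|^2}.
\]
Then $A$ is the inverse of $Dc$, and $\Delta_q\psi=|D\psi|^{q-2}\tr(a(D\psi)D^2\psi)$ where $D\psi\neq0$. Weak solutions of $\Delta_qh=0$ are called $q$-harmonic. They are locally $C^{1,\alpha}$ for some $\alpha>0$ \cite{DiB}.

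The assumptions are the following.
\begin{description}
\item[(A1)] $\Omega,\Omega^*\subset\R^n$ are bounded open sets.
\item[(A2)] $f\in C(\Omega)$ and $g\in C(\Omega^*)$ are positive and bounded, have the same integral, and are extended by zero.
\item[(A3)] Every $q$-harmonic function in $B_1\subset\R^n$ belongs to $C^{1,\sigma}_{\rm loc}(B_1)$ for some $\sigma>p-1=\frac1{q-1}$.
\end{description}
If $n=2$ and $t=p-1\in(0,1)$, then (A3) holds by \cite{IM}, with
\[
\sigma=\tfrac16\big(1+t+\sqrt{1+14t+t^2}\big)>t.
\]
A gap of this kind is the basis of \cite{ATU}. In higher dimensions (A3) is proved in \cite{LL} for $q>2$ close to $2$; see also \cite{MWZ} for large $q$.

\begin{definition}
An \emph{optimal triple} $(\pi,u,v)$ consists of a finite measure $\pi$ on $\R^n\times\R^n$, with compact support $\Gamma$ and marginals $f\,dx$ and $g\,dx$, and of bounded, locally Lipschitz functions $u,v$ on $\R^n$ such that
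\begin{equation}\label{dual}
v(y)-u(x)\leq c(y-x)\quad\text{for all }x,y,\qquad\text{with equality on }\Gamma.
\end{equation}
If $(x,y)\in\Gamma$, we call $y$ an \emph{image} of $x$ and $x$ a \emph{preimage} of $y$. The pair \emph{meets} a set $E$ if $x\in E$ or $y\in E$.
\end{definition}

The optimal plan between two compactly supported densities is unique and is induced by the optimal map \cite{GM}. It belongs to an optimal triple. Indeed, if $u_0,v_0$ are continuous Kantorovich potentials on the two supports, take
\[
u(x)=\max\Big\{\min u_0,\ \sup_{y\in\spt g}\big(v_0(y)-c(y-x)\big)\Big\},\qquad v(y)=\inf_{x\in\R^n}\big(u(x)+c(y-x)\big).
\]
Every point of $\spt f$ has an image, and every point of $\spt g$ has a preimage. If $(x,y)\in\Gamma$, then $Du(x)=Dc(y-x)$ and $Dv(y)=Dc(y-x)$ whenever these derivatives exist. Hence images and preimages are unique almost everywhere. By \eqref{dual},
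\begin{equation}\label{mono}
c(y-x)+c(y'-x')\leq c(y'-x)+c(y-x')\qquad\text{for }(x,y),(x',y')\in\Gamma.
\end{equation}

\begin{definition}
Let $0<\delta\leq1/2$. An optimal triple is \emph{$\delta$-flat in $B_r(x_0)$} if $|f-1|\leq\delta^2$ and $|g-1|\leq\delta^2$ a.e.\ in $B_r(x_0)$, and $|y-x|\leq\delta r$ for every $(x,y)\in\Gamma$ that meets $B_r(x_0)$.
\end{definition}

\begin{remark}[Invariances]\label{rmk:scale}
We may multiply $\pi$ by a positive constant and add a common constant to $u$ and $v$. We may also substitute $(x_0+rx,x_0+ry)$ for $(x,y)$, dividing the potentials by $r^p$ and the measure by $r^n$. This turns $\delta$-flatness in $B_r(x_0)$ into $\delta$-flatness in $B_1$. Finally, we may \emph{reverse} a triple by exchanging $x$ with $y$ and replacing $(u,v)$ by $(-v,-u)$.
\end{remark}

The next observation is the usual source of $L^\infty$-bounds; compare \cite{BJR}.

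\begin{lemma}\label{lens}
There is $\kappa=\kappa(p)\in(0,1)$ with the following property. Let $(x,y)\in\Gamma$, $0<s\leq|y-x|/2$ and $e=(y-x)/|y-x|$. Then no pair in $\Gamma$ has both entries in $B_{\kappa s}(x+se)$. The same holds for $B_{\kappa s}(y-se)$.
\end{lemma}

\begin{proof}
Choose $\kappa$ with $2\big(\frac{1+\kappa}2\big)^p<1$, and let $t=s/|y-x|\in(0,1/2]$. A pair in the first ball would give, by \eqref{mono},
\[
1\leq(1-(1-\kappa)t)^p+((1+\kappa)t)^p.
\]
The right side is convex in $t$, equals $1$ at $t=0$, and is less than $1$ at $t=1/2$. This is a contradiction. For the second ball, reverse the triple.
\end{proof}

\begin{definition}
A continuous function $U$ satisfies $\Delta_qU\geq-\eta$ in the \emph{viscosity sense} if $\Delta_q\psi(x_0)\geq-\eta$ whenever $\psi\in C^2$, $U-\psi$ has a local maximum at $x_0$, and $D\psi(x_0)\neq0$. We say that $\Delta_qV\leq\eta$ if $\Delta_q(-V)\geq-\eta$.
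\end{definition}

By \cite{JLM}, a function satisfying both inequalities with $\eta=0$ is $q$-harmonic.

The last tool is the $\eps$-regularity theorem of De Philippis and Figalli for costs close to the quadratic one.

\begin{theorem}[{\cite[Theorem 4.3]{DF}}]\label{thm:DF}
For $\beta\in(0,1)$ there are $\eps_*,C_*>0$, depending on $n$ and $\beta$, with the following property. Let $\mathsf b\in C^2(\overline B_3\times\overline B_3)$ and $\mathsf U,\mathsf V\in C(\overline B_3)$ satisfy $\mathsf U(x)+\mathsf V(y)\geq\mathsf b(x,y)$, with equality on the support of a measure $\pi$ on $\overline B_3\times\overline B_3$. Suppose that the marginals of $\pi$ have densities in $[1-\eps_*,1+\eps_*]$ on $B_2$, and that
\[
\|\mathsf b-x\cdot y\|_{C^2}+\|\mathsf U-\tfrac12|x|^2\|_{L^\infty}+\|\mathsf V-\tfrac12|y|^2\|_{L^\infty}\leq\eps_*.
\]
Then $|y-y'|\leq C_*|x-x'|^\beta$ for all $(x,y),(x',y')\in\spt\pi$ with $x,x'\in B_{1/8}$.
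\end{theorem}

To obtain this formulation, apply the cited theorem to the cost $-\mathsf b$ and the potential $\sup_y(\mathsf b(\cdot,y)-\mathsf V(y))$, which equals $\mathsf U$ in $B_2$. The source set is $\overline B_1$. The target set is the set of its images, which lies between $B_{1/3}$ and $B_2$ because $|x-y|\leq C\sqrt{\eps_*}$ on $\spt\pi$. The theorem gives $\mathsf U\in C^{1,\beta}(B_{1/8})$, and the iteration that proves it bounds the norm in terms of $n$ and $\beta$. The conclusion then follows from $D\mathsf U(x)=D_x\mathsf b(x,y)$.

\section{Viscosity inequalities for the potentials}\label{visc}

In this section and the next, $p\in(1,\infty)$ is arbitrary. For a triple that is $\delta$-flat in $B_1$ we normalize $u(0)=0$ and set
\[
U=\delta^{1-p}u,\qquad V=\delta^{1-p}v.
\]
Then \eqref{dual} becomes
\begin{equation}\label{dual2}
V(y)-U(x)\leq\delta\,c\Big(\frac{y-x}\delta\Big),\qquad\text{with equality on }\Gamma.
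\end{equation}
The formulas for $Du$ and $Dv$ show that $U$ and $V$ are $1$-Lipschitz in $B_1$. If $y$ is an image of $x\in B_{1-\delta}$, then $U(x)\leq V(y)\leq V(x)+\delta$. Therefore
\begin{equation}\label{gap}
0\leq U-V\leq\delta\qquad\text{in }B_{1-\delta}.
\end{equation}
The proof of the next lemma is the contact set argument behind the Alexandroff--Bakelman--Pucci estimate.

\begin{lemma}\label{lem:visc}
If the triple is $\delta$-flat in $B_1$, then $\Delta_qU\geq-3\delta$ and $\Delta_qV\leq3\delta$ in $B_{1-\delta}$ in the viscosity sense.
\end{lemma}

\begin{proof}
By reversal it suffices to consider $U$. Suppose that $U-\psi$ has a local maximum at $x_0\in B_{1-\delta}$, with $D\psi(x_0)\neq0$ and $\Delta_q\psi(x_0)<-3\delta$. Add $|x-x_0|^4$ and a suitable constant to $\psi$. We then find a ball $B\Subset B_{1-\delta}$ on which $D\psi\neq0$ and $\Delta_q\psi\leq-3\delta$, and such that $E=B\cap\{U>\psi\}$ is nonempty and compactly contained in $B$.

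Let $S=\id+\delta A(D\psi)$, and let $E'$ be the set of points of $E$ at which $DS$ has real nonnegative eigenvalues. Since $\tr DS=n+\delta\Delta_q\psi$, the inequality of arithmetic and geometric means gives
\[
0\leq\det DS\leq e^{-3\delta^2}\qquad\text{on }E'.
\]
Let $y$ be an image of $x\in E$, so that $y\in B_1$. The function $\ell=V(y)-\delta c((y-\cdot)/\delta)$ lies below $U$ and equals $U$ at $x$. Hence the maximum of $\ell-\psi$ over $\overline B$ is positive, and it is attained at some $x'\in E$. The first order condition there reads $y=S(x')$. In particular $y\neq x'$. With $Q=D^2c((y-x')/\delta)>0$, the second order condition reads $Q+\delta D^2\psi(x')\geq0$. Since $DS(x')=Q^{-1}(Q+\delta D^2\psi(x'))$, we conclude that $x'\in E'$.

Thus all images of points of $E$ lie in $S(E')\cap B_1$, and
\[
(1-\delta^2)|E|\leq\int_Ef\leq\int_{S(E')\cap B_1}g\leq(1+\delta^2)e^{-3\delta^2}|E|\leq e^{-2\delta^2}|E|.
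\]
This is false for $0<\delta\leq1/2$.
\end{proof}

\begin{lemma}[Approximation lemma]\label{lem:approx}
Let $(\pi_k,u_k,v_k)$ be $\delta_k$-flat in $B_1$, with $\delta_k\to0$. Along a subsequence, $U_k$ and $V_k$ converge locally uniformly in $B_1$ to the same $q$-harmonic function $h$, and $|Dh|\leq1$.
\end{lemma}

\begin{proof}
The convergence follows from the Lipschitz bound and \eqref{gap}. By Lemma~\ref{lem:visc} and the stability of viscosity inequalities, $h$ is a viscosity solution of $\Delta_qh=0$.
\end{proof}

\section{Local Lipschitz estimates}\label{lip}

We now pass from convergence of the potentials to uniform convergence of the displacements. The two regimes for $\xi$ in the proof are those of \cite[Section 4]{BBLL}. The Ishii--Lions method is used to localize a gradient also in \cite{GJS}.

\begin{theorem}[Uniform linearization]\label{thm:lin}
Along the subsequence of Lemma~\ref{lem:approx}, for every compact set $E\subset B_1$,
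\[
\sup\Big\{\Big|\frac{y-x}{\delta_k}-A(Dh(x))\Big|\;:\;(x,y)\in\Gamma_k\text{ meets }E\Big\}\to0.
\]
\end{theorem}

\begin{proof}
Let $(x_k,y_k)\in\Gamma_k$ with $x_k\to x_0\in B_1$, and put $\xi=Dh(x_0)$ and $b=A(\xi)$. It suffices to show that
\[
\zeta_k:=\frac{y_k-x_k}{\delta_k}-b\to0.
\]
Note that $|\xi|,|b|\leq1$ and $|\zeta_k|\leq2$. We drop the index $k$ from $\delta,U,V,\Gamma$ and define
\begin{equation}\label{defW}
\begin{gathered}
W^+(x)=U(x)-\xi\cdot x,\qquad W^-(y)=V(y+\delta b)-\delta c(b)-\xi\cdot y,\\
c_b(\zeta)=c(b+\zeta)-c(b)-\xi\cdot\zeta.
\end{gathered}
\end{equation}
The function $c_b$ is convex and nonnegative, and it vanishes only at $0$. By \eqref{dual2},
\begin{equation}\label{dual3}
W^-(y)-W^+(x)\leq\delta\,c_b\Big(\frac{y-x}\delta\Big),\qquad\text{with equality if }(x,y+\delta b)\in\Gamma.
\end{equation}
On compact subsets of $B_1$ and for large $k$, the functions $W^\pm$ are $2$-Lipschitz and satisfy $0\leq W^+-W^-\leq3\delta$. Both converge locally uniformly to $h-\xi\cdot x$.

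Fix $\theta\in(0,1)$, with $\theta\leq|\xi|/2$ if $\xi\neq0$. Put $\mu=\mu_0\theta^3$, where $\mu_0=\mu_0(n,p)\leq1/2$ is chosen below. Since $h\in C^1$, there is $r>0$ such that $B_{2r}(x_0)\Subset B_1$ and the oscillation of $h-\xi\cdot x$ in this ball is less than $\mu r/16$. On $\overline B_r(x_k)\times\overline B_r(x_k)$ consider
\[
\Psi(x,y)=W^+(x)-W^-(y)-\theta\omega(|x-y|)-\frac\mu r|x-x_k|^2,\qquad\omega(s)=s-\frac{s^2}{8r}.
\]
Here $1/2\leq\omega'\leq1$ on $[0,2r]$. Set
\[
\varrho(\theta)=\sup_{|\xi'|\leq2\theta}|A(\xi+\xi')-A(\xi)|,\qquad\tau(\theta)=\sup_{|\zeta|\leq2\varrho(\theta)+\theta}c_b(\zeta).
\]
We claim that
\begin{equation}\label{claim}
\max\Psi\leq\delta\tau(\theta)\qquad\text{for all large }k.
\end{equation}
We may assume that the maximum is positive. Let it be attained at $(x,y)$, and let $s=|x-y|$. For large $k$ we have $W^+(x)-W^-(y)\leq\mu r/16$. Hence $|x-x_k|\leq r/4$ and $s\leq r/8$, and the maximum is interior.

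\textbf{Step 1: the case $s\geq\theta\delta$ does not occur.} Suppose that $s\geq\theta\delta$, and put
\[
e=\frac{x-y}{s},\qquad\xi_y=\xi+\theta\omega'(s)e,\qquad\xi_x=\xi_y+\frac{2\mu}r(x-x_k).
\]
Both for $\xi=0$ and for $|\xi|\geq2\theta$, the norms of $\xi_x$ and $\xi_y$ lie in $[\theta/4,3]$. Since $\Psi(x,y)>0$,
\[
\frac\mu r|x-x_k|^2\leq2s+3\delta\leq\frac{5s}\theta.
\]
The matrices $\sigma_x=a(\xi_x)^{1/2}$ and $\sigma_y=a(\xi_y)^{1/2}$ satisfy $|\sigma_x-\sigma_y|\leq C|\xi_x-\xi_y|/\theta$. Consequently
\begin{equation}\label{mismatch}
|\sigma_x-\sigma_y|^2\leq\frac{C\mu s}{r\theta^3}=C\mu_0\frac sr.
\end{equation}

Let $Z=\theta\omega''(s)\,e\otimes e+\theta\omega'(s)s^{-1}(I-e\otimes e)$. We apply \cite[Theorem 3.2]{CIL} to $W^+-\frac\mu r|\cdot-x_k|^2$ and $W^-$, and then use Lemma~\ref{lem:visc}. This yields symmetric matrices $X,Y$ with
\begin{gather}
Xw\cdot w-Yw'\cdot w'\leq Z(w-w')\cdot(w-w')+\frac\mu r(|w|^2+|w'|^2)\quad\text{for all }w,w',\label{sums}\\
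\tr(\sigma_x^2X)-\tr(\sigma_y^2Y)\geq-\frac{C\mu}r-C_\theta\delta,\label{lower}
\end{gather}
where $C_\theta$ depends also on $\theta$. Let $\nu=\sigma_y^{-1}e/|\sigma_y^{-1}e|$, let $O=I-2\nu\otimes\nu$, and put
\[
G=\sigma_x-\sigma_yO=\sigma_x-\sigma_y+\frac{2\,e\otimes\nu}{|\sigma_y^{-1}e|}.
\]
Then $|(I-e\otimes e)G|\leq|\sigma_x-\sigma_y|$. If $\mu_0$ is small, \eqref{mismatch} also gives $|G^Te|^2\geq\min\{1,q-1\}$. In \eqref{sums} take for $w$ and $w'$ the $i$-th columns of $\sigma_x$ and $\sigma_yO$, and sum over $i$. Since $O$ is orthogonal, we obtain
\[
\tr(\sigma_x^2X)-\tr(\sigma_y^2Y)\leq\tr(G^TZG)+\frac{C\mu}r\leq\frac\theta r\Big(-\frac{\min\{1,q-1\}}4+C\mu_0\Big).
\]
For $\mu_0$ small and $k$ large this contradicts \eqref{lower}.

\textbf{Step 2: the case $s<\theta\delta$.} The point $x$ has an image and $y+\delta b$ has a preimage. So there are $\zeta,\zeta'$ such that equality holds in \eqref{dual3} at $(x,x+\delta\zeta)$ and at $(y-\delta\zeta',y)$. At $x$, the function $W^+$ is then touched from below by a $C^1$ function with gradient $Dc_b(\zeta)$. By maximality it is touched from above by a $2\theta$-Lipschitz function. Hence $|Dc_b(\zeta)|\leq2\theta$. Since $b+\zeta=A(\xi+Dc_b(\zeta))$, this gives $|\zeta|\leq\varrho(\theta)$. In the same way $|\zeta'|\leq\varrho(\theta)$. Using $c_b\geq0$ and \eqref{dual3}, we find
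\[
W^+(x)\leq W^-(x+\delta\zeta)\leq W^+(y-\delta\zeta')+\delta\,c_b\Big(\zeta+\zeta'+\frac{x-y}\delta\Big)\leq W^-(y)+\delta\tau(\theta).
\]
This proves \eqref{claim}.

\textbf{Step 3: conclusion.} We use $W^-\leq W^+$, and then \eqref{claim} at the point $(x_k+\delta\zeta_k,x_k)$:
\[
\delta c_b(\zeta_k)=W^-(x_k+\delta\zeta_k)-W^+(x_k)\leq W^+(x_k+\delta\zeta_k)-W^-(x_k)\leq\delta\Big(\tau(\theta)+2\theta+\frac{4\mu\delta}r\Big).
\]
Thus $\limsup_kc_b(\zeta_k)\leq\tau(\theta)+2\theta$. Letting $\theta\to0$ gives $\zeta_k\to0$.
\end{proof}

As a consequence, flatness follows from smallness of the transport cost. We only need this for constant densities.

\begin{lemma}\label{lem:LpLinf}
There are $\delta_1,C_1>0$, depending on $n$ and $p$, with the following property. Suppose that $f=g=1$ in $B_3$ and $\int|y-x|^p\,d\pi\leq\delta^p$, where $0<\delta\leq\delta_1$. Then $|y-x|\leq C_1\delta$ for all $(x,y)\in\Gamma$ that meet $B_1$.
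\end{lemma}

\begin{proof}
Let $(x,y)\in\Gamma$ meet $B_2$, with $x\neq y$, and let $s=\frac12\min\{|y-x|,1\}$. One of the balls in Lemma~\ref{lens} lies in $B_3$. Every point of the concentric ball of half the radius is moved by at least $\kappa s/2$. Hence $s^{n+p}\leq C\delta^p$, and for small $\delta_1$ we get
\begin{equation}\label{rough}
|y-x|^{n+p}\leq C\delta^p.
\end{equation}

Let $d(x)=(2-|x|)_+$ and $M=\delta^{-1}\max_\Gamma\big(\max\{d(x),d(y)\}^{n/p}|y-x|\big)$. It suffices to bound $M$. Suppose that $M\to\infty$ along a sequence of triples. After reversal if necessary, the maximum is attained at a pair $(x_0,y_0)$ with $d(x_0)\geq d(y_0)$. Put $r=d(x_0)/2$ and $\ell=|y_0-x_0|$, so that $(2r)^n\ell^p=M^p\delta^p$.

Every pair that meets $B_r(x_0)$ satisfies $|y-x|\leq2^{n/p}\ell$. By \eqref{rough}, the number $\delta'=2^{n/p}\ell/r$ satisfies $(\delta')^n\leq CM^{-p}\to0$. So the triple is $\delta'$-flat in $B_r(x_0)$, and
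\[
\frac{|y_0-x_0|}{\delta'r}=2^{-n/p},\qquad r^{-n}\int_{B_r(x_0)}\Big|\frac{T(x)-x}{\delta'r}\Big|^p\,dx\leq CM^{-p}\to0.
\]
Rescale to $B_1$ and apply Theorem~\ref{thm:lin}. The first relation gives $Dh(0)\neq0$, and the second gives $Dh\equiv0$. This is a contradiction.
\end{proof}

\section{Partial $C^{0,\beta}$-regularity}\label{partial}

Near fixed points, Theorem~\ref{thm:pos} reduces to the following statement.

\begin{lemma}[$\eps$-regularity at fixed points]\label{keylemma}
Let $1<p<2$ and $\beta\in(0,1)$, and assume (A3). There are $\delta_0,C_0>0$, depending on $n$, $p$ and $\beta$, such that every triple that is $(\delta_0/2)$-flat in $B_2$ satisfies
\[
|y-y'|\leq C_0|x-x'|^\beta\qquad\text{for all }(x,y),(x',y')\in\Gamma\text{ with }x,x'\in B_{1/2}.
\]
\end{lemma}

We first treat the points at which the limit function has nonzero gradient. Theorem~\ref{thm:DF} does not apply directly, since the cost is close to quadratic only at distances much smaller than $\delta$. Theorem~\ref{thm:lin} allows us to change the cost at all larger distances.

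\begin{lemma}[Nondegenerate case]\label{lem:nondeg}
Let $1<p<\infty$ and $\beta\in(0,1)$. Along the subsequence of Lemma~\ref{lem:approx}, suppose that $Dh(x_0)\neq0$ for some $x_0\in B_1$. Then there are $r_0,L>0$ such that, for all large $k$,
\[
|y-y'|\leq L|x-x'|^\beta\qquad\text{for all }(x,y),(x',y')\in\Gamma_k\text{ with }x,x'\in B_{r_0}(x_0).
\]
\end{lemma}

\begin{proof}
We keep the notation \eqref{defW}. Since $b\neq0$, the function $c_b$ is smooth near $0$. Let $\lambda>0$ be the least eigenvalue of $Q=D^2c(b)$, and let $0<\eps\leq\lambda/2$. By cutting off $c_b(\zeta)-\frac12Q\zeta\cdot\zeta$ at a small scale $\varrho$, we obtain a smooth function $\hat c$ with
\[
\hat c=c_b\quad\text{in }B_\varrho,\qquad|D^2\hat c-Q|\leq\eps\quad\text{in }\R^n.
\]
In particular $\hat c(\zeta)\geq\lambda|\zeta|^2/4$.

By Theorem~\ref{thm:lin} there is $r>0$ such that, for large $k$, the function $W^+$ is $(\lambda\varrho/4)$-Lipschitz in $B_r(x_0)$, and $|y-x|<\varrho\delta$ whenever $(x,y+\delta b)\in\Gamma$ and $x\in B_r(x_0)$. If $x,y\in B_r(x_0)$ and $|y-x|\geq\varrho\delta$, then
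\[
W^-(y)-W^+(x)\leq W^+(y)-W^+(x)\leq\frac{\lambda\varrho}4|y-x|\leq\delta\,\hat c\Big(\frac{y-x}\delta\Big).
\]
Hence \eqref{dual3}, including the case of equality, holds in $B_r(x_0)\times B_r(x_0)$ with $\hat c$ in place of $c_b$.

Write $\delta^2\hat c(z/\delta)=\frac12Qz\cdot z+E(z)$. Then $E(0)=0$, $DE(0)=0$ and $|D^2E|\leq\eps$. Fix $t>0$ with $tQ^{-1/2}\overline B_3\subset B_r$. Substitute $x=x_0+tQ^{-1/2}\bar x$ and $y=x_0+tQ^{-1/2}\bar y$, and define
\[
\mathsf U(\bar x)=\frac{|\bar x|^2}2+\frac{\delta W^+(x)}{t^2},\qquad\mathsf V(\bar y)=\frac{|\bar y|^2}2-\frac{\delta W^-(y)}{t^2},\qquad\mathsf b(\bar x,\bar y)=\bar x\cdot\bar y-\frac{E(y-x)}{t^2}.
\]
Then $\mathsf U+\mathsf V\geq\mathsf b$ on $\overline B_3\times\overline B_3$, with equality on the support of the shifted and transformed plan. We restrict this plan to $\overline B_3\times\overline B_3$ and divide it by the Jacobian of the substitution. Its marginal densities then tend to $1$ uniformly in $B_2$, because the displacements tend to zero. Moreover $\delta W^\pm\to0$ uniformly, and $\|\mathsf b-\bar x\cdot\bar y\|_{C^2}\leq C\eps/\lambda$. For $\eps$ small and $k$ large, Theorem~\ref{thm:DF} gives the assertion.
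\end{proof}

\begin{proof}[Proof of Lemma~\ref{keylemma}]
\textbf{Step 1: an alternative.} We claim that there is $\delta_0\in(0,1/2)$ such that every triple that is $\delta_0$-flat in $B_1$ has one of the following properties:
\begin{enumerate}[(i)]
\item it is $\delta_0$-flat in $B_\rho$ for some $\rho\in[\delta_0,1/2]$;
\item $|y-y'|\leq\delta_0^{-1}|x-x'|^\beta$ for all $(x,y),(x',y')\in\Gamma$ with $x,x'\in B_{\delta_0}$.
\end{enumerate}
Otherwise there are counterexamples with $\delta_k=1/k$ in place of $\delta_0$. Let $h$ be given by Lemma~\ref{lem:approx}. If $Dh(0)\neq0$, then (ii) holds for large $k$ by Lemma~\ref{lem:nondeg}. If $Dh(0)=0$, then (A3) gives $|A(Dh(x))|=O(|x|^{\sigma/(p-1)})=o(|x|)$. So $|A(Dh)|\leq\rho/2$ in $\overline B_\rho$ for some $\rho\in(0,1/2]$, and (i) holds for large $k$ by Theorem~\ref{thm:lin}. In both cases we reach a contradiction.

\textbf{Step 2: iteration.} Let $(x,y),(x',y')\in\Gamma$ with $x,x'\in B_{1/2}$. The triple is $\delta_0$-flat in $B_1(x')$. We rescale and apply Step 1 for as long as (i) holds. This gives radii $1=r_0>r_1>\dots$ with $\delta_0r_j\leq r_{j+1}\leq r_j/2$, such that the triple is $\delta_0$-flat in each $B_{r_j}(x')$.

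If $\delta_0r_j\leq|x-x'|<r_j$ for some $j$, then
\[
|y-y'|\leq|x-x'|+2\delta_0r_j\leq3|x-x'|.
\]
Suppose that there is no such $j$. If the sequence is infinite, then $x=x'$, and flatness gives $y=y'=x'$. If it ends with $r_J$, then $|x-x'|<\delta_0r_J$, and (ii) gives $|y-y'|\leq\delta_0^{-1}r_J^{1-\beta}|x-x'|^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Recall that (A3) holds if $n=2$. Let $G$ be the open set of points of $\Omega$ over a neighborhood of which $\Gamma$ is the graph of a $C^{0,\beta}$ map. We show that $|\Omega\setminus G|=0$. For a.e.\ $x_0\in\Omega$, the function $u$ is differentiable at $x_0$, the point $y_0=T(x_0)$ lies in $\Omega^*$, and $v$ is differentiable at $y_0$.

\textbf{Step 1: fixed points.} Let $F=\{x\in\Omega\cap\Omega^*:(x,x)\in\Gamma\}$, and let $x_0\in F$ be a density point of $F$. Suppose that $(x,y)\in\Gamma$ meets $B_r(x_0)$, and put $s=\min\{|y-x|/2,r\}$. By Lemma~\ref{lens}, the set $B_{3r}(x_0)\setminus F$ contains a ball of radius $\kappa s$. Hence $|y-x|=o(r)$, uniformly over such pairs.

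It follows that $\int_{B_r(x_0)}f\leq\int_{B_{r+o(r)}(x_0)}g$, and likewise with $f$ and $g$ exchanged. So $f(x_0)=g(x_0)$. After division of $\pi$ by this number, the triple is $(\delta_0/2)$-flat in $B_r(x_0)$ for small $r$. Lemma~\ref{keylemma} gives $x_0\in G$.

\textbf{Step 2: the other points.} Here we recall the argument of \cite{DF}. Let $y_0\neq x_0$. Since $\Gamma$ is compact, the images of points near $x_0$ lie near $y_0$, and the preimages of points near $y_0$ lie near $x_0$. Hence $u$ is semiconvex near $x_0$ and $v$ is semiconcave near $y_0$. By Alexandrov's theorem, after discarding a null set, we may assume that they are twice differentiable at these points. With $c_0=c(y_0-x_0)$, set
\begin{gather*}
\mathsf U(x)=u(x)-u(x_0)+c(y_0-x)-c_0,\qquad\mathsf V(y)=v(y_0)-v(y)+c(y-x_0)-c_0,\\
\mathsf b(x,y)=c(y_0-x)+c(y-x_0)-c(y-x)-c_0.
\end{gather*}
Then $\mathsf U,\mathsf V\geq0$ and $\mathsf U+\mathsf V\geq\mathsf b$, with equality on $\Gamma$. Let $P=D^2\mathsf U(x_0)$, $P'=D^2\mathsf V(y_0)$ and $Q=D^2c(y_0-x_0)$. On $\Gamma$ we have
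\[
y-y_0=Q^{-1}P(x-x_0)+o(|x-x_0|),\qquad x-x_0=Q^{-1}P'(y-y_0)+o(|y-y_0|).
\]
Thus $P>0$ and $P'=QP^{-1}Q$, and conservation of mass gives $f(x_0)=g(y_0)\det(Q^{-1}P)$. Substitute $x=x_0+rP^{-1/2}\bar x$ and $y=y_0+rQ^{-1}P^{1/2}\bar y$, divide $\mathsf U,\mathsf V,\mathsf b$ by $r^2$, and normalize the plan. For small $r$, Theorem~\ref{thm:DF} applies, and so $x_0\in G$.

\textbf{Step 3: conclusion.} By reversal there is an open set $G^*\subset\Omega^*$ of full measure on which the preimage $T^*$ is unique and locally $C^{0,\beta}$. The sets $\{x\in G:T(x)\in G^*\}$ and $\{y\in G^*:T^*(y)\in G\}$ are open and have full measure. The maps $T$ and $T^*$ are mutually inverse between them. We take their complements as $\Sigma$ and $\Sigma^*$.
\end{proof}

\section{Midpoint potentials and discontinuous optimal maps}\label{counter}

From now on $p>2$, so that $1<q<2$. We work in the plane until the last step. Put $c_*(z)=\frac12c(2z)$. By convexity,
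\[
c(y-x)\leq c_*(m-x)+c_*(y-m),\qquad\text{with equality for }m=\frac{x+y}2.
\]

\begin{definition}
A pair $(x,y)$ is \emph{calibrated} by a bounded continuous function $\varphi$ if its midpoint minimizes both $c_*(\cdot-x)-\varphi$ and $c_*(y-\cdot)+\varphi$ over $\R^2$.
\end{definition}

A plan concentrated on calibrated pairs is optimal. Indeed, the bounded functions $\tilde u(x)=\sup_m(\varphi(m)-c_*(m-x))$ and $\tilde v(y)=\inf_m(\varphi(m)+c_*(y-m))$ satisfy $\tilde v(y)-\tilde u(x)\leq c(y-x)$, with equality on calibrated pairs.

Conversely, to an optimal triple we associate the \emph{midpoint potential}
\[
\varphi(m)=\inf_x\big(u(x)+c_*(m-x)\big).
\]
It is bounded and continuous, and for all $x,y,m$ it satisfies
\[
v(y)-c_*(y-m)\leq\varphi(m)\leq u(x)+c_*(m-x).
\]
In particular $v\leq\varphi\leq u$. If $m$ is the midpoint of $(x,y)\in\Gamma$, both inequalities are equalities. Hence $(x,y)$ is calibrated by $\varphi$, the function $\varphi$ is differentiable at $m$, and
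\begin{equation}\label{midgrad}
y-x=A(D\varphi(m)).
\end{equation}

Theorem~\ref{thm:neg} is obtained by gluing copies of the following map.

\begin{lemma}[Building block]\label{block}
For every $N\in\mathbb N$ and $\eps>0$ there are $\tilde\varphi\in C(\R^2)$, $\tilde g\in C^\infty(\R^2)$ and a Borel map $\tilde T:\R^2\to\R^2$ such that:
\begin{enumerate}[(i)]
\item $\tilde\varphi=0$, $\tilde g=1$ and $\tilde T=\id$ outside $B_1$, and $\tilde T(B_1)\subset B_1$;
\item $\tilde T_\#dx=\tilde g\,dx$ and $\|\tilde\varphi\|_{L^\infty}+\|\tilde g-1\|_{C^N}\leq\eps$;
\item $(x,\tilde T(x))$ is calibrated by $\tilde\varphi$ for a.e.\ $x\in B_1$ and for every $x\notin B_1$;
\item $\tilde T$ has no continuous representative in $B_1$.
\end{enumerate}
\end{lemma}

Its proof needs two lemmas. In the first, the Lipschitz bound is a case of the Monge--Mather shortening principle \cite[Chapter 8]{Vil}. The passage to midpoints extends Lewy's classical rotation, which turns planar solutions of $\det D^2w=1$ into harmonic functions.

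\begin{lemma}[Midpoint identity]\label{midpoint}
Consider an optimal triple in $\R^2$ with $f=g=1$ in an open set $O$. Suppose that $T$ has a continuous representative in an open set $D\subset O$, with $T(D)\subset O$. Then $D'=\{(x+T(x))/2:x\in D\}$ is open. In $D'$, the field $z=A(D\varphi)$ is Lipschitz and $\varphi$ is $q$-harmonic.
\end{lemma}

\begin{proof}
Over $D$, the set $\Gamma$ is the graph of $T$. Consider two pairs in $\Gamma$ with midpoints $m,m'$ and displacements $z,z'$. Put $\bar z=(z+z')/2$ and $J(w)=c(\bar z+w)+c(\bar z-w)-2c(\bar z)$. Then \eqref{mono} reads
\begin{equation}\label{short}
J\Big(\frac{z-z'}2\Big)\leq J(m-m').
\end{equation}
The quantity $J(w)=\int_{-1}^1(1-|t|)\,D^2c(\bar z+tw)w\cdot w\,dt$ is comparable to $(|\bar z|+|w|)^{p-2}|w|^2$. Therefore $|z-z'|\leq C|m-m'|$.

In particular the continuous map $x\mapsto(x+T(x))/2$ is injective in $D$, and $D'$ is open by invariance of domain. By \eqref{midgrad}, $\varphi\in C^1(D')$ and $z=A(D\varphi)$ is Lipschitz in $D'$.

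Let $X=\id-z/2$ and $Y=\id+z/2=T\circ X$ on $D'$. The map $X$ is injective. Since a.e.\ point has at most one preimage in $\Gamma$, the map $Y$ takes a.e.\ value at most once, and for every compact set $E\subset D'$,
\[
|X(E)|=\pi(X(E)\times\R^2)=\pi(\R^2\times Y(E))=|Y(E)|.
\]
The area formula gives $|\det DX|=|\det DY|$ a.e.\ in $D'$.

We check that both determinants are nonnegative. On $\{z=0\}$ we have $Dz=0$ a.e. At a point of differentiability where $z\neq0$, letting $m'\to m$ in \eqref{short} shows that $Dz/2$ has norm at most $1$ for the scalar product $D^2c(z)$. Then $\det(I+tDz)>0$ for $|t|<1/2$, which gives the sign. Finally, in two dimensions,
\[
\dv z=\det DY-\det DX=0\qquad\text{a.e.\ in }D'.\qedhere
\]
\end{proof}

The function $h$ in the next lemma is one of the classical homogeneous solutions \cite{Aro,IM}. We recall its construction by the hodograph transform. Let $R_1,R_2$ be the reflections in the two diagonals $\{m_2=\pm m_1\}$.

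\begin{lemma}[Model saddle]\label{model}
There is a $q$-harmonic function $h=r^d\Theta(\vartheta)$ in $\R^2$, smooth outside the origin and even in each variable, such that
\[
1<d<p,\qquad h\circ R_1=h\circ R_2=-h,\qquad\Theta(0)=1,\qquad\Theta'<0\ \text{ in }(0,\pi/2).
\]
Moreover, there is $\Phi\in C^1_c(\R^2)$ such that $\Phi-h$ is constant in $B_5$ and $A(D\Phi)$ is smooth outside the origin.
\end{lemma}

\begin{proof}
The polynomial $\gamma(1+\gamma)+(q-1)(\gamma-3)$ equals $2(q-1)(q-2)<0$ at $\gamma=q-1$, and it is positive at $\gamma=3$. Let $\gamma\in(q-1,3)$ be its root. For $\xi=we^{i\psi}$ define $h^*(\xi)=w^{1+\gamma}\cos2\psi$. Then
\[
Dh^*=w^\gamma e^{i\psi}\big((1+\gamma)\cos2\psi-2i\sin2\psi\big),
\]
and in the polar frame
\[
D^2h^*=w^{\gamma-1}\begin{pmatrix}\gamma(1+\gamma)\cos2\psi&-2\gamma\sin2\psi\\-2\gamma\sin2\psi&(\gamma-3)\cos2\psi\end{pmatrix}.
\]
The determinant is negative, and the homogeneous map $Dh^*$ has winding number $-1$. So it is a diffeomorphism of $\R^2\setminus\{0\}$.

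Put $h(m)=m\cdot\xi-h^*(\xi)=\gamma h^*(\xi)$, where $m=Dh^*(\xi)$. Then $Dh(m)=\xi$ and $D^2h=(D^2h^*)^{-1}$, and the choice of $\gamma$ gives $\tr(a(Dh)D^2h)=0$. The function $h$ is homogeneous of degree $d=1+1/\gamma\in(1,p)$. Since $A(Dh)$ is locally bounded, $h$ is $q$-harmonic across the origin as well. The symmetries of $h$ follow from those of $h^*$. The angles $\vartheta\in(0,\pi/2)$ correspond to $\psi\in(-\pi/2,0)$, and there $\partial_\vartheta h=2w^{1+\gamma}\sin2\psi<0$. We multiply $h$ by a positive constant so that $\Theta(0)=1$.

To construct $\Phi$, choose the following smooth functions:
\begin{itemize}
\item $G$ on $(0,\infty)$ with $G'>0$, $G=r^d$ for $r\leq5$, and $G=\lambda r^2$ for $r\geq5.5$, where $\lambda$ is large;
\item $\chi$ with values in $[0,1]$, $\chi=1$ for $r\leq5$, and $\chi=0$ for $r\geq5.5$;
\item an even function $\alpha$ with $\alpha(t)=t^2$ for $|t|\leq6$, $\alpha'>0$ in $(0,9)$, and $\alpha(t)=100-(t-9)^2$ for $t\geq8$.
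\end{itemize}
Define
\[
\Phi_0=\begin{cases}G(r)\big(\chi(r)\Theta(\vartheta)+(1-\chi(r))\cos2\vartheta\big)&\text{if }r\leq6,\\ \lambda\big(\alpha(m_1)-m_2^2\big)&\text{if }r\geq6.\end{cases}
\]
In $B_6$ we have $\partial_\vartheta\Phi_0\neq0$ off the axes, and $\partial_r\Phi_0=\pm G'$ on the axes. So the only critical points of $\Phi_0$ are the origin and the maximum points $m_\pm=(\pm9,0)$. Also $\Phi_0\to-\infty$ at infinity.

Fix $s_0<\min_{\overline B_5}h$, and let $s_1=100\lambda=\max\Phi_0$. Choose a continuous function $\Lambda$ that vanishes on $(-\infty,s_0]$, is smooth with $\Lambda'>0$ in $(s_0,s_1)$, and satisfies
\[
\Lambda'(s)=e^{-1/(s-s_0)}\ \text{ near }s_0,\qquad\Lambda'=1\ \text{ on }h(\overline B_5),\qquad\Lambda(s)=\Lambda(s_1)-(s_1-s)^{p/2}\ \text{ near }s_1.
\]
Let $\Phi=\Lambda\circ\Phi_0$. The field $A(D\Phi)=\Lambda'(\Phi_0)^{q-1}A(D\Phi_0)$ is smooth away from $0$ and $m_\pm$. Near $m_\pm$ we have $\Phi=\Lambda(s_1)-\lambda^{p/2}|m-m_\pm|^p$, so that $A(D\Phi)$ is affine there.
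\end{proof}

\begin{proof}[Proof of Lemma~\ref{block}]
By scaling, we may replace $B_1$ by a fixed large ball containing $B_8$ and $\spt\Phi$. All limits below are taken along a sequence $\delta\to0$.

\textbf{Step 1: an area preserving optimal map.} The field $Z=A(Dh)$ is continuous and divergence free, grows sublinearly, and satisfies $Z\circ R_i=-R_iZ$. Mollify it with a radial kernel at scale $\delta$, and let $S_t$ be the flow of the mollified field. This flow preserves area, and $R_iS_tR_i=S_{-t}$.

Let $f$ and $g$ be the indicator functions of $S_{-\delta/2}(B_{30})$ and $S_{\delta/2}(B_{30})$. Let $(\pi,u,v)$ be an optimal triple for them, with optimal map $T$ and midpoint potential $\varphi$. By uniqueness of the optimal plan,
\begin{equation}\label{sym}
(x,y)\in\Gamma\quad\Longrightarrow\quad(R_iy,R_ix)\in\Gamma.
\end{equation}
Write $\zeta=(y-x)/\delta$ and $I_0=\int_{B_{30}}|Z|^p=\int_{B_{30}}|Dh|^q=\int_{B_{30}}Dh\cdot Z$. The map $S_\delta$ transports $f$ to $g$, and $(S_\delta-\id)/\delta\to Z$ locally uniformly. Hence
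\[
\int|\zeta|^p\,d\pi\leq I_0+o(1),\qquad\int\frac{h(y)-h(x)}\delta\,d\pi=\int\frac{h\circ S_\delta-h}\delta\,f\,dx=I_0+o(1).
\]
Let $\omega$ be a bounded modulus of continuity of $Dh$ in $B_{31}$. The second integral differs from $\int Dh(x)\cdot\zeta\,d\pi$ by at most $\|\zeta\|_{L^p(\pi)}\|\omega(\delta|\zeta|)\|_{L^q(\pi)}=o(1)$. It follows that
\begin{equation}\label{young}
\int\Big(\frac{|\zeta|^p}p+\frac{|Dh(x)|^q}q-Dh(x)\cdot\zeta\Big)d\pi\to0.
\end{equation}
The integrand is nonnegative and vanishes only for $\zeta=Z(x)$.

For small $\delta$ we have $f=g=1$ in $B_{24}$. By Lemma~\ref{lem:LpLinf}, the triple is $C\delta$-flat in $B_8$. Theorem~\ref{thm:lin} shows that, along a subsequence, $\zeta$ converges locally uniformly in $B_8$, and \eqref{young} identifies the limit:
\begin{equation}\label{conv}
\sup\Big\{\Big|\frac{y-x}\delta-Z(x)\Big|:(x,y)\in\Gamma\text{ meets }B_7\Big\}\to0.
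\end{equation}

We shall use the following remark twice. If $T$ is continuous in an open set $D\subset B_7$, then the set $D'$ of Lemma~\ref{midpoint} contains every $m$ with $\overline B_{C\delta}(m)\subset D$. Indeed, $x\mapsto m-(T(x)-x)/2$ maps this ball into itself and so has a fixed point.

\textbf{Step 2: $T$ is discontinuous.} Suppose that $T$ has a continuous representative in $B_2$ for arbitrarily small $\delta$. By Lemma~\ref{midpoint}, the function $H=\delta^{1-p}(\varphi-\varphi(0))$ is $q$-harmonic in $B_{3/2}$, and $A(DH)$ is Lipschitz there. By \eqref{midgrad} and \eqref{sym}, we have $H\circ R_i=-H$. Thus $H$ vanishes on both diagonals, and $DH(0)=0$. The Lipschitz bound then gives $|DH(m)|\leq C_\delta|m|^{p-1}$, and hence
\begin{equation}\label{upper}
|H(m)|\leq C_\delta|m|^p.
\end{equation}

On the other hand, $DH\to Dh$ uniformly in $\overline B_1$ by \eqref{conv}. Consider the sector $\mathcal S=B_1\cap\{|m_2|<m_1\}$. Both $H$ and $h$ vanish on its straight sides. On its arc, $h$ is bounded below by a positive multiple of the distance to these sides. So $H\geq h/2$ on $\partial\mathcal S$ for small $\delta$, and by the comparison principle $H\geq h/2$ in $\mathcal S$. In particular $H(t,0)\geq t^d/2$ for $0<t<1$. Since $d<p$, this contradicts \eqref{upper} as $t\to0$.

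\textbf{Step 3: cutting off.} The gradient of $h$ vanishes only at the origin. By Lemma~\ref{lem:nondeg} and a finite covering, $T$ is continuous in $\{1/2<|x|<6\}$ for small $\delta$. By Lemma~\ref{midpoint}, $\delta^{1-p}\varphi$ is $q$-harmonic in $\{3/4<|m|<11/2\}$, and its gradient converges uniformly to $Dh$ there. Add a constant to the potentials so that $\delta^{1-p}\varphi=\Phi$ at $(2,0)$. As the gradients stay away from zero, the $C^{1,\alpha}$ and Schauder estimates give
\[
\delta^{1-p}\varphi\to\Phi\qquad\text{in }C^\infty(\{1\leq|m|\leq5\}).
\]
Flatness and $v\leq\varphi\leq u$ also give $|\varphi|\leq C\delta^{p-1}$ in $B_5$.

Take smooth cutoff functions $\chi_0,\chi_1$ with $\chi_0=1$ in $B_3$ and $\chi_0=0$ outside $B_4$, and with $\chi_1=0$ in $B_{5/4}$ and $\chi_1=1$ outside $B_{3/2}$. Define
\[
\tilde\varphi=\chi_0\varphi+(1-\chi_0)\delta^{p-1}\Phi,\qquad\tilde z=\chi_1A(D\tilde\varphi),\qquad X=\id-\frac{\tilde z}2,\qquad Y=\id+\frac{\tilde z}2.
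\]
The field $\tilde z$ is smooth and compactly supported, and $\|\tilde z\|_{C^j}=O(\delta)$ for every $j$. So $X$ and $Y$ are diffeomorphisms of $\R^2$ for small $\delta$. By \eqref{midgrad}, $T=Y\circ X^{-1}$ in $\{7/4<|x|<11/4\}$. We put
\[
\tilde T=T\quad\text{in }B_2,\qquad\tilde T=Y\circ X^{-1}\quad\text{outside }B_2,
\]
choosing a representative with $|\tilde T-\id|\leq C\delta$.

Let $\tilde g$ be the density of $\tilde T_\#dx$. In $B_{5/2}$ it coincides with $g=1$. Outside $\overline B_2$ it coincides with $(\det DX/\det DY)\circ Y^{-1}$. Hence $\tilde g$ is smooth and $\|\tilde g-1\|_{C^N}=O(\delta)$. Together with Step 2, this proves (i), (ii) and (iv) for small $\delta$.

\textbf{Step 4: calibration.} Let $y=\tilde T(x)$. Since $\|\tilde\varphi\|_{L^\infty}\to0$, the functions $c_*(\cdot-x)-\tilde\varphi$ and $c_*(y-\cdot)+\tilde\varphi$ attain their minima, and only at distance $o(1)$ from $x$, uniformly in $x$.

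Suppose that $x\in B_2$ and $(x,y)\in\Gamma$. The minimum points lie in $B_3$, where $\tilde\varphi=\varphi$. As $(x,y)$ is calibrated by $\varphi$, it is calibrated by $\tilde\varphi$.

Suppose that $|x|\geq2$. The minimum points lie outside $\overline B_{3/2}$, where $\tilde\varphi$ is $C^1$ and $\tilde z=A(D\tilde\varphi)$. The first order conditions read $X(m)=x$ and $Y(m)=y$, respectively. Each has the unique solution $m=X^{-1}(x)=(x+y)/2$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Let first $n=2$. Since $K$ is compact and nowhere dense, we can choose inductively discs $D_j=B_{r_j}(a_j)$, $j\geq1$, with $r_j\to0$ and with pairwise disjoint closures in $\Omega\setminus K$, such that every point of $K$ is a limit point of the centers.

In each $D_j$ we place a rescaled block $(\varphi_j,g_j,T_j)$ from Lemma~\ref{block}, the potential being multiplied by $r_j^p$. We choose the blocks after the radii, so that
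\[
\|\varphi_j\|_{L^\infty}+\|g_j-1\|_{C^{N+j}}\leq2^{-j}\eps.
\]
Put $\varphi=\sum_j\varphi_j$ and $g=1+\sum_j(g_j-1)$. Let $T=T_j$ in $D_j$ and $T=\id$ elsewhere. Then $\varphi$ is bounded and continuous, $g$ is smooth, $\|g-1\|_{C^N}\leq\eps$, and $T$ transports $f\equiv1$ to $g$ on $\Omega$.

We check that $(x,T(x))$ is calibrated by $\varphi$ for a.e.\ $x$. If $b\notin D_j$, then $(b,b)$ is calibrated by $\varphi_j$, which means that $|\varphi_j|\leq c_*(\cdot-b)$. Since the discs are disjoint,
\begin{equation}\label{outside}
|\varphi|\leq c_*(\cdot-b)\qquad\text{for every }b\notin\textstyle\bigcup_jD_j.
\end{equation}
Hence $(b,b)$ is calibrated by $\varphi$ for these points $b$.

Next let $x\in D_j$ be such that $(x,T(x))$ is calibrated by $\varphi_j$, and let $m\in D_j$ be its midpoint. Since $\varphi=\varphi_j$ in $\overline D_j$, we only have to consider competitors $m'\notin\overline D_j$. Let $b\in\partial D_j$ lie on the segment from $x$ to $m'$. By \eqref{outside} and the inequality $(s+t)^p\geq s^p+t^p$,
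\[
c_*(m'-x)-\varphi(m')\geq c_*(m'-x)-c_*(m'-b)\geq c_*(b-x)-\varphi_j(b)\geq c_*(m-x)-\varphi(m),
\]
where we used $\varphi_j(b)=0$. The same argument applies to $c_*(T(x)-\cdot)+\varphi$. Therefore $T$ is the optimal map.

Every neighborhood of a point of $K$ contains one of the discs $D_j$. By Lemma~\ref{block}(iv), $K\subset\Sing(T)$.

For $n\geq3$, write $x=(x',x'')\in\R^2\times\R^{n-2}$, and take the density $g(x')$ and the map $(T(x'),x'')$. Every competing plan projects to a competing plan in $\R^2$, and the projection does not increase the cost. So this map is optimal. By Fubini's theorem, its singular set contains $K\times(0,1)^{n-2}$. Finally, $(0,1)^2$ contains compact nowhere dense sets of measure arbitrarily close to $1$.
\end{proof}

\end{document}
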